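\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\CC{{\mathbb C}}
\def\Ac{{\mathcal A}}
\def\Bc{{\mathcal B}}
\def\Cc{{\mathcal C}}
\def\Xc{{\mathcal X}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\begin{document}

\title[$\gamma$-positivity beyond flag spheres]{$\gamma$-positivity beyond flag spheres: Nevo's conjecture in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nevo conjectured that the $h$-polynomial of a homology sphere without missing faces of dimension greater than $i$ has nonnegative coefficients in a certain basis depending on $i$.
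For $i=1$ this is Gal's conjecture, and for large $i$ it is the generalized lower bound inequality.
We prove Nevo's conjecture, for all $i$ and in all dimensions, for every sphere of codimension one in a complex built by joins with boundaries of simplices of dimension at most $i$ and stellar subdivisions at faces of dimension at most $i$.
This covers Bier spheres, Murai's generalized Bier spheres, nested set complexes, and the boundaries of the canonical triangulations of order polytopes.
As an application we obtain inequalities for the $h^*$-polynomial of every chain polytope.
The proof expresses each of Nevo's numbers as the normalized dimension of a Tate homology group.
\end{abstract}

\maketitle

\section*{Introduction}

A {\em homology $(d-1)$-sphere} is a simplicial complex $\Sigma$ of dimension $d-1$ such that, over some fixed field, the link of each face $F$ (including $\emptyset$) has the homology of a $(d-1-|F|)$-sphere.
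The same then holds over $\CC$.
The {\em $h$-polynomial}
$$h(\Sigma,t)=\sum_{F\in\Sigma}t^{|F|}(1-t)^{d-|F|}$$
is palindromic of degree $d$.
A {\em missing face} is a minimal set of vertices which is not a face, and $\Sigma$ is {\em flag} if all missing faces are edges.

Ohsugi and Tsuchiya \cite{OT} showed that the $h^*$-polynomial of an enriched chain polytope is the $h$-polynomial of a flag sphere and is $\gamma$-positive, in agreement with a conjecture of Gal \cite{Gal}.
Choi \cite{Choi} has recently proved Gal's conjecture for all flag homology spheres over ${\mathbb F}_2$.
Many spheres arising from posets and polytopes are not flag, however, and Nevo \cite{Nevo} proposed a form of $\gamma$-positivity for them.

Write $[m]=1+t+\dots+t^{m-1}$ and fix $i\ge1$.
For $e=qi+r$ with $0\le r<i$, put $P_{e,i}(t)=[i+1]^q[r+1]$.
There are unique numbers $g^{(i)}_k(\Sigma)$ with
$$h(\Sigma,t)=\sum_{0\le k\le d/2}g^{(i)}_k(\Sigma)\,t^kP_{d-2k,i}(t).$$
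They form the $\gamma$-vector if $i=1$ and the $g$-vector if $i\ge d$.

\begin{Conjecture}[{\cite[Conjecture 1.5]{Nevo}}]\label{conj}
If a homology sphere $\Sigma$ has no missing face of dimension greater than $i$, then $g^{(i)}_k(\Sigma)\ge0$ for all $k$.
\end{Conjecture}

For spheres over ${\mathbb F}_2$, the two extreme cases are Choi's theorem and the $g$-theorem \cite{Adi,PP}.
For partial results in between, see Novik and Zheng \cite{NZ}.

Let $\Xc_i$ be the smallest class of simplicial complexes which contains $\{\emptyset\}$ and is closed under
\begin{itemize}
\item the join with the boundary $\partial S$ of a simplex $S$, where $2\le|S|\le i+1$;
\item the stellar subdivision at a face $S$, where $2\le |S|\le i+1$.
\end{itemize}
Our main result is the following.

\begin{Theorem}\label{main}
Let $\Sigma$ be a homology $(d-1)$-sphere with no missing face of dimension greater than $i$.
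If $\Sigma$ is a subcomplex of a $d$-dimensional member of $\Xc_i$, then $g^{(i)}_k(\Sigma)\ge0$ for all $k$.
\end{Theorem}

The subcomplex need not be induced, polytopal or shellable, and the field over which it is a homology sphere is arbitrary.

\begin{Corollary}\label{families}
Conjecture \ref{conj} holds, for every $i$, for the following spheres:
\begin{itemize}
\item[(a)] homology $(d-1)$-spheres on $n$ vertices having $n-d-1$ pairwise disjoint missing faces;
\item[(b)] Bier spheres \cite{BPSZ} and Murai's generalized Bier spheres \cite{Murai};
\item[(c)] boundaries of simplicial $d$-polytopes with at most $d+3$ vertices, and centrally symmetric homology $(d-1)$-spheres with at most $2d+2$ vertices;
\item[(d)] nested set complexes of connected building sets on a finite set.
\end{itemize}
\end{Corollary}

For $i=1$, part (d) is a theorem of Volodin \cite{Volodin}.

Next, let $P$ be a poset with $n\ge1$ elements and let $\Cc_P$ be its chain polytope.
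A {\em layering of length $\ell$} is a chain of poset ideals $\emptyset=I_0\subsetneq\dots\subsetneq I_\ell=P$ whose successive differences are antichains.
It is {\em minimal} if no proper subchain is a layering.

\begin{Corollary}\label{posets}
Suppose that every minimal layering of $P$ has length at most $i$. Then
$$\frac{h^*(\Cc_P,t)-t^{n+1}h^*(\Cc_P,1/t)}{1-t}$$
is a nonnegative linear combination of the polynomials $t^kP_{n-2k,i}(t)$.
In particular, $h^*(\Cc_P,t)$ has no zero with $|t|=1$ and $|\arg t|<2\pi/(i+1)$.
\end{Corollary}

The closest precedent for Theorem \ref{main} is the use of the hard Lefschetz theorem of a polytope to study its subcomplexes \cite{Kalai,StanleyMon}.
We replace the Lefschetz element by several commuting linear forms with matrix coefficients whose $(i+1)$-st powers vanish.
Their construction uses the roots-of-unity device familiar from generalized Clifford algebras \cite{BH} and $N$-complexes \cite{Kapranov}.
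In Section \ref{sec:euler} we write $g^{(i)}_k$ as an Euler characteristic.
In Section \ref{sec:forms} we construct the linear forms for the members of $\Xc_i$.
In Section \ref{sec:proof} the bound on missing faces enters, through two Taylor complexes, and shows that only one homology group survives.
We use neither Choi's theorem nor the $g$-theorem.

We do not prove Conjecture \ref{conj} for all spheres.
Nor do we settle the Nevo--Petersen conjecture \cite{NP}, the other general problem considered in \cite{OT}.

\section{Nevo's numbers as Euler characteristics}\label{sec:euler}

Throughout the paper $N=i+1$.
In this section we fix $d$ and $0\le k\le d/2$, write $d-2k=qi+r$ with $0\le r<i$, and put
$$a=i-r,\qquad b=q+1,\qquad D=d+1.$$

\begin{Lemma}\label{formula}
The number $g^{(i)}_k(\Sigma)$ is the coefficient of $t^k$ in $(1-t^a)h(\Sigma,t)/[N]^b$.
\end{Lemma}

\begin{proof}
We replace $h(\Sigma,t)$ by $t^jP_{d-2j,i}(t)$.
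The coefficient is $0$ for $j>k$ and $1$ for $j=k$.
Let $l=k-j\ge1$ and write $d-2j=q'i+r'$ with $0\le r'<i$.
If $q'\ge b$, then $(1-t^a)P_{d-2j,i}/[N]^b$ is an antipalindromic polynomial of degree $2l$, so its coefficient of $t^l$ vanishes.
If $q'=q$, then $r'=r+2l<i$, and the series equals $(1-t^a)(1-t^{r'+1})/(1-t^N)$.
Its coefficient of $t^l$ vanishes because $a$, $r'+1$ and $N$ all exceed $l$.
\end{proof}

Let $\Lambda=\CC[\delta_1,\dots,\delta_b]/(\delta_1^N,\dots,\delta_b^N)$ with $\deg\delta_c=1$.
All $\Lambda$-modules are graded and finite-dimensional.
We write $H_Z$ for the Hilbert series of $Z$, and put $Z^\vee=\Hom_\CC(Z,\CC)(-D)$.
Set
$$Y=\Lambda/(\delta_1,\dots,\delta_{b-1},\delta_b^a),\qquad \nu=\delta_1^{N-1}\cdots\delta_{b-1}^{N-1}\delta_b^{N-a}.$$
Then $\deg\nu=D-2k$, and the ideals $(\nu)$ and $(\delta_1,\dots,\delta_{b-1},\delta_b^a)$ are the annihilators of each other.
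Let $F_\bullet$ be the minimal free resolution of $Y$ and let $F_p^*=\Hom_\Lambda(F_p,\Lambda)$.
Since $\Lambda$ is self-injective, the complex
$$\cdots\to F_1\to F_0\xrightarrow{\ \nu\ }F_0^*(D-2k)\to F_1^*(D-2k)\to\cdots$$
is exact.
Place $F_p$ in position $p$ and $F_p^*(D-2k)$ in position $-1-p$.
Tensor this complex with $Z$, take the part of degree $k$, and let $T_p(Z)$ be the homology in position $p$.
Only finitely many terms are nonzero, and a short exact sequence of modules gives a long exact sequence of these Tate homology groups.

The space $(F_p\otimes Z^\vee)_k$ is dual to $\Hom_\Lambda(F_p,Z)_{D-k}$. Hence
\begin{equation}\label{dual}
\dim T_p(Z^\vee)=\dim T_{-1-p}(Z).
\end{equation}
Since $H_Y/H_\Lambda=[a]/[N]^b$, we also have
\begin{equation}\label{euler}
\sum_p(-1)^p\dim T_p(Z)=\text{the coefficient of $t^k$ in }\ (H_Z-H_{Z^\vee})\frac{[a]}{[N]^b}.
\end{equation}

A {\em standard module} is a module
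$$\big(\Lambda/(\delta_p^s,\delta_{p+1},\dots,\delta_b)\big)(-u)\qquad(1\le p\le b,\ \ 1\le s\le N,\ \ u\in{\mathbb Z}).$$
Its {\em weight} is the sum $2u+(p-1)i+s-1$ of its lowest and highest degrees.

\begin{Lemma}\label{vanish}
Let $Z$ be a standard module of weight $D-e$.
Then
\begin{equation}\label{cond}
T_l(Z)=0\quad\text{and}\quad T_{-1-l}(Z(-e))=0\qquad\text{for all $l\ge0$ with $lN\ge e$.}
\end{equation}
\end{Lemma}

\begin{proof}
Put $Z'=Z(-e)$. Since $Z^\vee\cong Z'$, by \eqref{dual} it suffices to treat $T_{-1-l}(Z')$.
This is the part of degree $D-k$ of $\Ext^l_\Lambda(Y,Z')$ if $l\ge1$, and of $\Hom_\Lambda(Y,Z')/\nu Z'$ if $l=0$.

We first work over $\CC[\delta]/(\delta^N)$, with $Y_0=\CC[\delta]/(\delta^\alpha)$ and $Z_0=\CC[\delta]/(\delta^s)$, where $1\le\alpha<N$ and $1\le s\le N$.
The resolution of $Y_0$ alternates between $\delta^\alpha$ and $\delta^{N-\alpha}$.
Its $j$-th generator has degree $jN/2$ for even $j$ and $(j-1)N/2+\alpha$ for odd $j$.
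On $Z_0$, the space $\ker\delta^\alpha/\operatorname{im}\delta^{N-\alpha}$ lies in degrees less than $\min(s,N-\alpha)$, and $\ker\delta^{N-\alpha}/\operatorname{im}\delta^\alpha$ lies in degrees less than $\min(s,\alpha)$.
Thus, for $j\ge1$, the degree $m$ of a nonzero homogeneous element of $\Ext^j(Y_0,Z_0)$ satisfies
\begin{equation}\label{onevar}
2m+jN<(s-1)+(N-\alpha).
\end{equation}
With $j=0$, the same holds for $\Hom(Y_0,Z_0)/\delta^{N-\alpha}Z_0$.
For $\Hom(Y_0,Z_0)$ itself, \eqref{onevar} holds if $s=1$, and it holds with $\le$ if $\alpha=1$.

Now write $Y=\bigotimes_c\CC[\delta_c]/(\delta_c^{\alpha_c})$ and $Z'=\big(\bigotimes_c\CC[\delta_c]/(\delta_c^{s_c})\big)(-u)$, and apply the K\"unneth formula.
The factors with $c<b$ have $\alpha_c=1$, so they satisfy \eqref{onevar} with $\le$.
If $s_b=1$, the last factor satisfies \eqref{onevar}.
If $s_b>1$, the first $b-1$ factors are free and contribute only their socles, which are the images of the $\delta_c^{N-1}$.
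For $l=0$ the last factor then enters through $\Hom(Y_0,Z_0)/\delta^{N-a}Z_0$, so it again satisfies \eqref{onevar}.
Adding the inequalities, we see that $T_{-1-l}(Z')\ne0$ implies
$$2(D-k-u)+lN<\sum_c(s_c-1)+\sum_c(N-\alpha_c)=(D+e-2u)+(D-2k),$$
that is, $lN<e$.
\end{proof}

\section{Nilpotent linear forms with matrix coefficients}\label{sec:forms}

A {\em rescaling} of a $\Lambda$-module is obtained by multiplying the action of each $\delta_c$ by a nonzero scalar.
We call a class $\Ac$ of $\Lambda$-modules {\em admissible of weight $w$} if
\begin{itemize}
\item[(i)] $\Ac$ is closed under isomorphisms, rescalings and extensions;
\item[(ii)] in every algebraic family of module structures on a fixed graded vector space, membership in $\Ac$ is a Zariski open condition;
\item[(iii)] $\Ac$ contains all free modules and all standard modules of weight $w$.
\end{itemize}
By Lemma \ref{vanish}, the class $\Ac_e$ of modules satisfying \eqref{cond} is admissible of weight $D-e$.
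Here invariance under rescaling holds because $Y$ is defined by monomials.

We shall use (ii) in the following form.

\begin{Lemma}\label{degen}
Let $W$ be a graded vector space with a finite increasing filtration by graded subspaces.
Suppose that $\delta_c=\alpha_c+\varepsilon\beta_c$ defines a $\Lambda$-module $W_\varepsilon$ for each $\varepsilon\in\CC$, where $\alpha_c$ preserves the filtration and $\beta_c$ raises it by at most one.
If $\gr W$, with the operators $\gr\alpha_c+\gr\beta_c$, belongs to an admissible class, then so does some $W_\varepsilon$.
\end{Lemma}

\begin{proof}
Split the filtration, and conjugate by the map which is $\varepsilon^{-j}$ on the $j$-th summand.
The resulting operators are polynomial in $\varepsilon$, and at $\varepsilon=0$ they give $\gr W$.
\end{proof}

Fix a primitive $N$-th root of unity $\zeta$.
If $vu=\zeta uv$, then $(u+v)^m=\sum_\alpha\binom m\alpha_\zeta u^\alpha v^{m-\alpha}$. In particular $(u+v)^N=u^N+v^N$.

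Let $1\le s,L\le N$ and $\rho=\max(0,s+L-N)$. Put
$$n_j=\begin{cases}N&0\le j<\rho,\\ s+L-1-2j&\rho\le j<\min(s,L),\\ 0&j\ge\min(s,L).\end{cases}$$
The identity $[s][L]=\sum_{j<\min(s,L)}t^j[s+L-1-2j]$, together with the same identity for $[N][\rho]$, gives
\begin{equation}\label{CG}
[s][L]=\sum_jt^j[n_j].
\end{equation}

\begin{Lemma}\label{plane}
Let $O=\CC\langle u,v\rangle/(vu-\zeta uv,u^s,v^L)$ and $E=u+v$.
For each $j_0\ge0$, the elements $E^mv^j$ with $0\le j\le j_0$ and $0\le m<n_j$ form a basis of $\sum_{j\le j_0}\CC[E]v^j$.
\end{Lemma}

\begin{proof}
Fix a degree $n$ with $O_n\neq0$.
A basis of $O_n$ consists of the $u^\alpha v^{n-\alpha}$ with $\alpha_0\le\alpha\le\alpha_1$, where $\alpha_0=\max(0,n-L+1)$ and $\alpha_1=\min(s-1,n)$.
The coordinates of $E^mv^{n-m}$ are $p_\alpha(\zeta^m)$, where
$$p_\alpha(z)=\prod_{l=0}^{\alpha-1}\frac{1-\zeta^{-l}z}{1-\zeta^{l+1}}.$$
These polynomials span the multiples of $p_{\alpha_0}$ of degree at most $\alpha_1$, and $p_{\alpha_0}(\zeta^m)\ne0$ for $\alpha_0\le m<N$.
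Also $\alpha_1\le\min(n,N-1)$.
By Vandermonde's determinant, the $\dim O_n$ largest values of $m\le\min(n,N-1)$ therefore give a basis of $O_n$.
Larger values of $m$ give zero, since $E^N=0$.

It remains to identify these values.
If $j\ge1$, $m<n_j$ and $m+1<N$, then $m+1<n_{j-1}$.
So the integers $m$ with $m<n_{n-m}$ form a final segment of $\{0,\dots,\min(n,N-1)\}$.
By \eqref{CG} this segment has $\dim O_n$ elements.
\end{proof}

Choose $U,V\in{\rm GL}_N(\CC)$ with $VU=\zeta UV$ and $U^N=V^N=1$.
Let $U_c$ and $V_c$ be the corresponding operators on the $c$-th factor of $(\CC^N)^{\otimes b}$.
For $\Lambda$-modules $Z$ and $Z'$, let $Z\boxtimes Z'$ be the space $Z\otimes Z'\otimes(\CC^N)^{\otimes b}$ with the operators
\begin{equation}\label{box}
\delta_c\otimes1\otimes U_c+1\otimes\delta_c\otimes V_c\qquad(1\le c\le b).
\end{equation}
They commute and their $N$-th powers vanish, so $Z\boxtimes Z'$ is a $\Lambda$-module.
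For $1\le L\le N$ and $\lambda\in\CC^b$, let $K(L,\lambda)$ be $\CC[y]/(y^L)$ with $\delta_c=\lambda_cy$.

The next lemma is an analogue of the Demazure flags of fusion products in \cite{CSSW}.

\begin{Lemma}\label{tensor}
If $\Ac$ is admissible of weight $w+L-1$, then
$$\Ac'=\{Z: Z\boxtimes K(L,\lambda)\in\Ac\text{ for some }\lambda\}$$
is admissible of weight $w$.
\end{Lemma}

\begin{proof}
By (ii), ``for some $\lambda$'' is equivalent to ``for general $\lambda$''.
Hence $\Ac'$ inherits (i) and (ii).
Taking $\lambda=0$ shows that $\Ac'$ contains the free modules.

Let $Z$ be standard of weight $w$, with parameters $p,s,u$.
Take $\lambda_p=1$, take $\lambda_{p+1}=\varepsilon$ if $p<b$, and let the other $\lambda_c$ be zero.
Diagonalize $U_1,\dots,U_{p-1}$ and, if $p<b$, also $V_{p+1}$.
Then $Z\boxtimes K(L,\lambda)$ becomes a direct sum of rescalings of $\Lambda'\otimes W(-u)$.
Here $\Lambda'$ is the subalgebra generated by $\delta_1,\dots,\delta_{p-1}$, and
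$$W=\CC[x,y]/(x^s,y^L)\otimes\CC^N,\qquad\delta_p=E=xU+yV,\qquad\delta_{p+1}=\varepsilon y.$$

Filter $W$ by the subspaces $\sum_{j\le j_0}\CC[E]y^j\CC^N$.
Since $y^j\CC^N=(yV)^j\CC^N$, Lemma \ref{plane} applies to $xU$ and $yV$.
It shows that $\gr W$ is the sum of $N$ copies of the monomial quotient of $\CC[E,y]$ with basis $\{E^my^j:m<n_j\}$.
Filtering by powers of $y$, we see that this quotient is an iterated extension of
$$\CC[E,y]/(E^N,y^\rho)\qquad\text{and}\qquad\big(\CC[E]/(E^{n_j})\big)(-j)\quad(\rho\le j<\min(s,L)).$$
In each nonzero piece the lowest and highest degrees add up to $s+L-2$.
After tensoring with $\Lambda'(-u)$, each piece is thus standard of weight $w+L-1$, except that the first is free if $p=b$.
Lemma \ref{degen} now gives $Z\in\Ac'$.
\end{proof}

Let $\Delta$ be a simplicial sphere with Stanley--Reisner ring $R=\CC[\Delta]$, and let $\Theta$ be a linear system of parameters (l.s.o.p.).
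For $F\in\Delta$ put $A_F=\CC[\st_\Delta F]/(\Theta)$.
This is a Gorenstein quotient of $R$ with Hilbert series $h(\lk_\Delta F,t)$; see \cite{green}.

A {\em system} on $\Delta$ consists of a finite-dimensional vector space $M\neq0$ and commuting elements $\delta_1,\dots,\delta_b\in R_1\otimes\End(M)$ with $\delta_c^N=0$.
It defines an exact functor $-\otimes_\CC M$ from graded $R$-modules of finite length to $\Lambda$-modules.

\begin{Theorem}\label{lef}
Let $\Delta\in\Xc_i$.
Suppose we are given finitely many pairs $(F,\Ac)$, where $F\in\Delta$ and $\Ac$ is admissible of weight $\dim\Delta+1-|F|$.
Then there are an l.s.o.p.\ and a system on $\Delta$ such that $A_F\otimes M\in\Ac$ for all these pairs.
\end{Theorem}

\begin{proof}
First, it is enough to treat a single pair.
Indeed, two systems $\delta'$ and $\delta''$ give the family of systems
$$z'\delta'_c\otimes1\otimes U_c+z''\,1\otimes\delta''_c\otimes V_c\qquad(z',z''\in\CC).$$
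At $(z',z'')=(1,0)$ the resulting modules are direct sums of rescalings of those for $\delta'$, and similarly at $(0,1)$.
The triples $(z',z'',\Theta)$ form an irreducible variety, on which the $A_F$ form vector bundles.
By (ii), a general triple satisfies the conditions achieved by either system.

We now use induction on the construction of $\Delta$.
For $\Delta=\{\emptyset\}$ take $M=\CC$; the module $A_\emptyset\otimes M=\CC$ is standard of weight $0$.
Let $\Delta'$ arise from $\Delta$ by one of the two operations, with the set $S$.
We use primes for the objects attached to $\Delta'$.
Let $\Pi$ be the matrix of a cyclic permutation of $S$, and let $C$ be the product of $\Pi$ with the diagonal matrix of the variables $x'_v$, $v\in S$.
Since $S\notin\Delta'$, we have $C^{|S|}=0$ over $R'$, and so $C^N=0$.
Given a graded ring homomorphism $\phi:R\to R'$ and a system on $\Delta$, we therefore obtain systems
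\begin{equation}\label{new}
\delta'_c=\phi(\delta_c)\otimes1\otimes U_c+\varepsilon\lambda_c\,1\otimes C\otimes V_c
\end{equation}
on $\Delta'$, with $M'=M\otimes\CC^S\otimes(\CC^N)^{\otimes b}$.
Let $(F,\Ac)$ be a pair for $\Delta'$.

\medskip
\noindent{\bf Case 1.} ($\Delta'=\Delta*\partial S$.)
Let $\phi$ be the inclusion, and extend $\Theta$ by differences of the variables in $S$.
Then $A'_F=A_G\otimes\CC[y]/(y^L)$, where $G=F\setminus S$ and $L=|S\setminus F|$, and $C$ acts as $y\Pi$.
Take $\varepsilon=1$ and diagonalize $\Pi$.
Since $K(L,\omega\lambda)\cong K(L,\lambda)$ for $\omega\in\CC^\times$, the module $A'_F\otimes M'$ is a direct sum of copies of $(A_G\otimes M)\boxtimes K(L,\lambda)$.
The assertion follows from Lemma \ref{tensor} and the induction hypothesis.

\medskip
\noindent{\bf Case 2.} ($\Delta'$ is the stellar subdivision of $\Delta$ at $S$.)
Let $o$ be the new vertex and $y=x'_o$.
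Put $\phi(x_v)=x'_v+y$ for $v\in S$, and $\phi(x_v)=x'_v$ otherwise.
If $H\cup\{o\}\in\Delta'$ with $o\notin H$, then $H\cup S\in\Delta$. Hence $\phi$ is well defined.
The ring $R'$ is generated by $\phi(R)$ and $y$, and $\prod_{v\in S}(\phi(x_v)-y)=0$.
So $R'$ is finite over $R$, and $\Theta'=\phi(\Theta)$ is an l.s.o.p.

Put $G=(F\setminus\{o\})\cup S$ and $L=|S\setminus F|\ge1$.
Filter $A'_F$ by the images of $\sum_{j\le j_0}\phi(R)y^j$.
We claim that the $R[y]$-module $\gr A'_F$ is as follows.
\begin{itemize}
\item If $G\notin\Delta$, then $\gr A'_F=A_F$ and $y$ acts as zero.
\item If $o\in F$, then $\gr A'_F=A_G\otimes\CC[y]/(y^L)$.
\item If $o\notin F$ and $G\in\Delta$, there is an exact sequence
$$0\to\big(A_G\otimes\CC[y]/(y^{L-1})\big)(-1)\to\gr A'_F\to A_F\to0,$$
where $y$ acts as zero on $A_F$.
\end{itemize}
In the first case the star of $F$ is unchanged.
In the other two cases $\prod_{v\in S\setminus F}(\phi(x_v)-y)$ vanishes in $A'_F$, so $y^L=0$ in $\gr A'_F$.
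The ideal of $\st_\Delta G$ annihilates $y\in A'_F$.
The element $1\in A'_F$ is annihilated by the ideal of $\st_\Delta G$ if $o\in F$, and by the ideal of $\st_\Delta F$ if $o\notin F$.
Thus each graded piece of the filtration is a quotient of the asserted one.
Equality holds because $h(\lk_{\Delta'}F,t)$ equals
$$[L]\,h(\lk_\Delta G,t)\qquad\text{and}\qquad h(\lk_\Delta F,t)+t[L-1]\,h(\lk_\Delta G,t)$$
in the second and third case, respectively. This proves the claim.

The first summand of \eqref{new} preserves the filtration.
The matrix $C$ raises it by at most one, and $\gr C=-y\Pi$.
As in Case 1, $\gr A'_F\otimes M'$ is therefore an iterated extension of rescalings of the relevant modules among
$$A_F\otimes M,\qquad(A_G\otimes M)\boxtimes K(L,\lambda),\qquad\big((A_G\otimes M)\boxtimes K(L-1,\lambda)\big)(-1),$$
the last being zero if $L=1$.
The weights agree, since $|G|=|F|+L-1$ if $o\in F$ and $|G|=|F|+L$ otherwise.
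By Lemma \ref{tensor} and the induction hypothesis, we can choose $\Theta$, the system on $\Delta$ and $\lambda$ so that these modules lie in $\Ac$.
Lemma \ref{degen} completes the proof.
\end{proof}

\section{Spheres of codimension one}\label{sec:proof}

In this section we prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $d\ge1$.
Let $\Sigma\subset\Delta$, where $\Delta\in\Xc_i$ has dimension $d$.
Fix $k$ and use the notation of Section \ref{sec:euler}.
By Theorem \ref{lef} there are $\Theta$ and a system on $\Delta$ with $A_F\otimes M\in\Ac_{|F|}$ for all $F\in\Delta$.
Put $A=A_\emptyset$, and abbreviate $T_p(Z\otimes M)$ to $T_p(Z)$ for $A$-modules $Z$. Thus
\begin{equation}\label{links}
T_l(A_F)=0=T_{-1-l}\big(A_F(-|F|)\big)\qquad\text{whenever }lN\ge|F|.
\end{equation}

\medskip
\noindent{\bf Claim 1.} (There are Cohen--Macaulay subcomplexes $B,B'$ of dimension $d$ with $B\cup B'=\Delta$ and $B\cap B'=\Sigma$.)
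By Alexander duality, the complement of $\Sigma$ in the sphere $\Delta$ has two components.
Let $B$ and $B'$ be their unions with $\Sigma$.
The fundamental cycle of $\Sigma$ bounds a $d$-chain of $\Delta$, which is constant on the coherently oriented facets of each component.
Hence each facet of $\Sigma$ lies in a $d$-face of $B$ and in a $d$-face of $B'$.
For $F\in\Sigma$, the links of $F$ in $B$ and $B'$ are therefore proper subcomplexes of the sphere $\lk_\Delta F$, and have no homology in its top degree.
Their union is $\lk_\Delta F$ and their intersection is $\lk_\Sigma F$, so both are acyclic by the Mayer--Vietoris sequence.
The links of the remaining faces are links in $\Delta$.
Reisner's criterion gives the claim.

\medskip
Let $I,I'\subset R$ be the ideals of $B,B'$, and let $J,J'$ be their images in $A$.
By Claim 1, $I$ and $I'$ are maximal Cohen--Macaulay modules, $J\cong I/\Theta I$, and $J'\cong I'/\Theta I'$.
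We have $JJ'=0$, and counting facets gives $\dim J+\dim J'=\dim A$.
Since $A$ is Gorenstein of socle degree $D$, it follows that $A/J\cong(J')^\vee$.
The exact sequence $0\to R\to\CC[B]\oplus\CC[B']\to\CC[\Sigma]\to0$ now yields
$$(1-t)h(\Sigma,t)=H_{A/J}-H_{J'}=H_{A/J}-H_{(A/J)^\vee}.$$
By Lemma \ref{formula} and \eqref{euler},
\begin{equation}\label{sum}
g^{(i)}_k(\Sigma)\dim M=\sum_p(-1)^p\dim T_p(A/J).
\end{equation}

\medskip
\noindent{\bf Claim 2.} (Each of $J$ and $J'$ has a finite resolution whose $j$-th term, $j\ge0$, is a direct sum of modules $A_F(-|F|)$ with $|F|\le(j+1)N$.)
Write $x_F=\prod_{v\in F}x_v$.
The ideal $I$ is generated by $x_{G_1},\dots,x_{G_m}$, where the $G_l$ are the minimal faces of $\Delta$ outside $B$.
Every proper subset of $G_l$ lies in $B\cap B'=\Sigma$.
So $G_l$ is a missing face of $\Sigma$ or a single vertex, and $|G_l|\le N$.

Consider the Taylor complex whose $j$-th term is the direct sum of the ideals $x_FR$, where $F=G_{l_0}\cup\dots\cup G_{l_j}$ and $l_0<\dots<l_j$, and whose maps are signed inclusions.
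It resolves $I$, because in each multidegree occurring in $I$ it is the chain complex of a simplex.
Moreover $x_FR\cong\CC[\st_\Delta F](-|F|)$ if $F\in\Delta$, and $x_FR=0$ otherwise.
All these modules are free over $\CC[\Theta]$, as is $I$, so the resolution stays exact modulo $\Theta$.
The same argument applies to $I'$.

\medskip
\noindent{\bf Claim 3.} ($T_p(A/J)=0$ for $p\ne0$.)
Let $Q_\bullet$ be the resolution of $J$.
By \eqref{links}, $T_p(Q_j)=0$ for $p\le-2-j$.
The long exact sequences then give $T_p(J)=0$ for $p\le-2$.
Also $T_p(A)=0$ for $p\le-1$, by \eqref{links} with $F=\emptyset$.
From the exact sequence $T_p(A)\to T_p(A/J)\to T_{p-1}(J)$ we get $T_p(A/J)=0$ for $p\le-1$.

Next, $(A_F(-|F|))^\vee\cong A_F$, since $A_F$ is Gorenstein of socle degree $D-|F|$.
Dualizing the resolution of $J'$ gives a finite exact sequence
$$0\to A/J\to Q^0\to Q^1\to\cdots,$$
where $Q^j$ is a direct sum of modules $A_F$ with $|F|\le(j+1)N$.
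By \eqref{links}, $T_p(Q^j)=0$ for $p\ge j+1$.
Hence $T_p(A/J)=0$ for $p\ge1$.

\medskip
By \eqref{sum} and Claim 3, $g^{(i)}_k(\Sigma)=\dim T_0(A/J)/\dim M\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{families}]
Let $\Sigma$ be one of the listed spheres, of dimension $d-1$ and with $n$ vertices, and assume that its missing faces have at most $N$ elements.

(a) Let $S_1,\dots,S_{n-d-1}$ be disjoint missing faces.
For each vertex $v$ outside their union take a new vertex $v'$.
The join of all $\partial S_j$ and all $\partial\{v,v'\}$ belongs to $\Xc_i$, has dimension $d$ and contains $\Sigma$.

(b) By construction \cite{Murai}, each of these spheres is the boundary of a $d$-ball in a $d$-dimensional join $\partial S_1*\dots*\partial S_m$, where the $S_j$ may be large.
If $g$ vertices of the join are not vertices of $\Sigma$, then $n-d-1=m-g$.
At least $m-g$ of the $S_j$ consist of vertices of $\Sigma$, and each of those contains a missing face. So (a) applies.

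(c) For polytopes with $n\le d+2$ the hypothesis of (a) is clear.
For $n=d+3$, a general line through the origin of the Gale diagram splits the vertices into two non-faces.
A centrally symmetric sphere has $n/2$ disjoint missing edges, and $n/2\ge n-d-1$ when $n\le2d+2$.

(d) We follow the method of \cite{Volodin}.
Let $\Sigma$ be the nested set complex of a connected building set $\Bc$.
Since $\Sigma$ has codimension one in its suspension, it suffices to show that $\Sigma\in\Xc_i$.
For $S\in\Bc$ with $|S|\ge2$, a partition of $S$ into the fewest possible proper subsets belonging to $\Bc$ is a missing face of $\Sigma$. It thus has at most $N$ parts.
Partitioning repeatedly from the ground set, we get a building set $\Bc_0\subset\Bc$ whose nested set complex is a join of boundaries of simplices with at most $N$ vertices.

Let $\Bc'$ be a building set with $\Bc_0\subset\Bc'\subsetneq\Bc$.
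A minimal member of $\Bc\setminus\Bc'$ is a union of at most $N$ members of $\Bc'$.
Among all members of $\Bc\setminus\Bc'$ which are such unions, choose a maximal one, $S$.
If $S'\in\Bc'$ meets $S$, then $S\cup S'\in\Bc$ is again such a union.
So $\Bc'\cup\{S\}$ is a building set.
Its nested set complex is the stellar subdivision of that of $\Bc'$ at the face formed by the maximal members of $\Bc'$ contained in $S$ (see \cite[Theorem 4.2]{FM} and its proof).
This face has at most $N$ vertices. By induction $\Sigma\in\Xc_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{posets}]
Let $B$ be the order complex of the lattice of poset ideals of $P$, including $\emptyset$ and $P$.
By \cite{StanleyTwo}, $B$ is a unimodular triangulation of the order polytope, which has the same Ehrhart polynomial as $\Cc_P$.
Hence $h(B,t)=h^*(\Cc_P,t)$, and the polynomial in the statement is $h(\partial B,t)$.

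The ball $B$ is flag and its interior faces are the layerings.
So each missing face of $\partial B$ is an edge or a minimal layering, and has at most $i+1$ elements.
Moreover, $B$ lies in the double suspension of the barycentric subdivision of the boundary of an $(n-1)$-simplex.
This subdivision is a flag nested set complex, so it belongs to $\Xc_1\subset\Xc_i$ by the proof of Corollary \ref{families}\,(d).
Theorem \ref{main} gives the first assertion.

If $|t|=1$ and $|\arg t|<2\pi/N$, then $t^{-(m-1)/2}[m]>0$ for $1\le m\le N$.
Since $g_0^{(i)}=1$, it follows that $t^{-n/2}h(\partial B,t)>0$.
A zero $t$ of $h^*(\Cc_P,t)$ on this arc would differ from $1$, and $1/t=\bar t$ would be a zero as well.
This would give $h(\partial B,t)=0$, a contradiction.
\end{proof}

\end{document}
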